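# A counting proof of the Hölder and Harnack estimates for discrete Pucci inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arroyo, Blanc and Parviainen proved an asymptotic Hölder estimate and an asymptotic Harnack inequality for functions satisfying discrete Pucci-type inequalities. We give a short, self-contained proof of both. We touch a supersolution from below by bumps of fixed height and variable width. This sends the grid cubes lying above a level, with bounded multiplicity, to cubes lying just below it, and a weak Harnack inequality follows by counting. No Alexandrov–Bakelman–Pucci (ABP) estimate, convex envelope or covering lemma is used. The proof also makes the error term in Harnack's inequality exponentially small, which is the optimal order.

## 1. Introduction

### Setting and results

Fix $N\ge1$, $\Lambda\ge1$, $\beta\in(0,1]$ and $\alpha=1-\beta$. A constant is *universal* if it depends only on $N,\Lambda,\beta$. The letters $C,c$ denote positive universal constants that may change from line to line.

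Functions are bounded, measurable and defined at every point of $\mathbb R^N$. Inequalities, suprema and infima are understood pointwise. Write $\operatorname{avg}_E$ for the mean over $E$, and put $\delta u(x,h)=u(x+h)+u(x-h)-2u(x)$. For $\varepsilon>0$, the extremal operators of [1] are

$$
\mathcal L_\varepsilon^-u(x)=\frac1{2\varepsilon^2}\Big(\alpha\inf_{|h|<\Lambda\varepsilon}\delta u(x,h)+\beta\operatorname{avg}_{B_\varepsilon}\delta u(x,\cdot)\Big),
\qquad
\mathcal L_\varepsilon^+u=-\mathcal L_\varepsilon^-(-u).
$$

For $\rho\ge0$ we consider the inequalities

$$
\mathcal L_\varepsilon^+u\ge-\rho,\qquad \mathcal L_\varepsilon^-u\le\rho. \tag{P}
$$

They hold, with $\rho=\sup|f|$, for solutions of the dynamic programming equation

$$
u(x)=\alpha\int u(x+\varepsilon z)\,d\nu_x(z)+\beta\operatorname{avg}_{B_\varepsilon(x)}u+\varepsilon^2f(x),
$$

where the $\nu_x$ are symmetric probability measures on $B_\Lambda$. Set $\varepsilon_0=1/(2\Lambda)$.

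**Theorem A (Hölder estimate).** *There are universal $C,\gamma>0$ such that, if (P) holds in $B_R$, then for all $x,z\in B_{R/2}$,*

$$
|u(x)-u(z)|\le \frac{C}{R^\gamma}\Big(\sup_{B_R}|u|+R^2\rho\Big)\big(|x-z|^\gamma+\varepsilon^\gamma\big).
$$

**Theorem B (Harnack inequality).** *There are universal $C,c>0$ such that, if $\varepsilon\le\varepsilon_0$, $u\ge0$, and (P) holds in $B_7$, then*

$$
\sup_{B_1}u\le C\Big(\inf_{B_1}u+\rho+e^{-c/\varepsilon}\sup_{B_{3/2}}u\Big).
$$

Both follow from one estimate for supersolutions.

**Theorem C (weak Harnack inequality).** *There are universal $C,p>0$ such that, if $\varepsilon\le\varepsilon_0$, $u\ge0$ in $B_8$, and $\mathcal L^-_\varepsilon u\le\rho$ in $B_7$, then for all $t>0$,*

$$
|\{u\ge t\}\cap B_{3/2}|\le C\,t^{-p}\Big(\inf_{B_1}u+\rho\Big)^p.
$$

### Previous results

These are discrete counterparts of the theorems of Krylov and Safonov [7]. Arroyo, Blanc and Parviainen first proved Theorem A probabilistically [2]. The two main results of [1] are an analytic proof of Theorem A [1, Theorem 4.7] and Theorem B with the larger error $\varepsilon^{2\lambda}\sup_{B_3}u$, for some $\lambda>0$ [1, Theorem 5.5].

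The proof in [1] uses:

- the $\varepsilon$-ABP estimate, imported from [2];
- a measure estimate for the gap between a function and its concave envelope;
- two barrier constructions;
- a Calderón–Zygmund decomposition stopped at scale $\varepsilon$;
- an iterated-convolution estimate for the last generation of cubes.

It gives level-set decay of order $\exp(-c\sqrt{\log t})$ [1, Lemma 4.4].

De Silva and Savin [6] developed a general theory for functions that behave like supersolutions above a small scale. Their proof also combines a discrete ABP-type estimate, a localizing barrier and a Calderón–Zygmund decomposition.

For differential equations, Mooney [10] removed the covering argument, and Sen [12] extended this to the parabolic case. Mooney's proof uses envelopes of paraboloids, inf-convolution, Alexandrov's theorem and the area formula, and does not treat (P). The recent entropy method presented in [8] gives a new route to the ABP step for differential equations, but retains the barrier and covering steps.

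### What is new

The main contribution is the proof. One construction, Proposition 2, together with a single barrier computation, replaces all five ingredients listed above. It maps a superlevel set of $u$ directly into the band just below that level. The width of the test function adjusts to the relevant scale, so there is no need to decompose the level set into pieces of different sizes. The only tools are Taylor's formula, Chebyshev's inequality, and the equivalence of norms on quadratic polynomials.

The conclusions are also stronger than those of [1]. Theorem C gives power decay. Theorem B implies [1, Theorem 5.5] for every $\lambda>0$, because $e^{-c/\varepsilon}\le C_\lambda\varepsilon^{2\lambda}$. Section 6 shows that the exponential order is optimal.

Several ideas are borrowed:

- Comparing the vertices of test functions with their contact points goes back to Cabré [3] and Savin [11]. A discrete version for paraboloids of fixed opening is in [6].
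- Using the integral term at a contact point to control the gap to the test function comes from Caffarelli and Silvestre [5], and is used in [1, 2].
- Seeking one global inequality in place of a covering argument follows Mooney [10].
- The profile $(1+|x|^2)^{-\sigma}$ appears as a barrier in [1].
- The deductions in Section 5 are the classical ones [4, 7], stopped at scale $\varepsilon$ as in [1, 9].

## 2. Cubes and bumps

Partition $\mathbb R^N$ into a grid of half-open cubes of side $\varepsilon/\sqrt N$. From now on, "cube" means a cube of this grid. Let $y_Q$ be the centre of $Q$, and let $\kappa=1/(2\sqrt N)$. Then

$$
B_{\kappa\varepsilon}(y_Q)\subset Q\subset B_\varepsilon(x)\qquad\text{for every }x\in Q.
$$

We use two properties of the operator. The first is superadditivity: $\mathcal L_\varepsilon^-(v+w)\ge\mathcal L_\varepsilon^-v+\mathcal L_\varepsilon^-w$. For the second, let $w\ge0$ and $x\in Q$. Using $\delta w(x,h)\ge-2w(x)$ in the infimum gives

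$$
\varepsilon^2\mathcal L_\varepsilon^-w(x)+w(x)\ \ge\ \beta\operatorname{avg}_{B_\varepsilon(x)}w\ \ge\ c\operatorname{avg}_Qw. \tag{1}
$$

Our test functions are the *bumps*

$$
\varphi=t\,q^{-\sigma},\qquad q(x)=1+a|x-y|^2,
$$

with centre $y$, height $t>0$ and width $a^{-1/2}$, where $a>0$.

**Lemma 1.** *There is a universal $\sigma\ge1$ such that, for every bump and every $\varepsilon>0$:*

*(a) $\mathcal L_\varepsilon^-\varphi\ge-Cat$ everywhere;*

*(b) $\mathcal L_\varepsilon^-\varphi(x)\ge100\,\varphi(x)/|x-y|^2$ whenever $|x-y|\ge\max\{\kappa\varepsilon,\,a^{-1/2}\}$.*

*Proof.* Take $y=0$, fix $x$, and put $b=a/q(x)\le a$. Then $q(x\pm h)=q(x)(1-\tau_\pm)$, where $\tau_\pm=b(\mp2x\cdot h-|h|^2)<1$. Taylor's formula gives

$$
(1-\tau)^{-\sigma}\ge1+\sigma\tau+\tfrac12\sigma^2\max\{\tau,0\}^2\qquad(\tau<1).
$$

Adding these inequalities for $\tau_+$ and $\tau_-$, we get

$$
\frac{\delta\varphi(x,h)}{\varphi(x)}\ge-2\sigma b|h|^2+\tfrac12\sigma^2b^2\max\{2|x\cdot h|-|h|^2,\,0\}^2 .
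$$

Dropping the last term gives (a), with $C=\sigma\Lambda^2$.

Now let $|x|\ge\kappa\varepsilon$. The vectors $h$ with $\kappa\varepsilon/4\le|h|\le\kappa\varepsilon/2$ and $2|x\cdot h|\ge|x||h|$ fill a positive fraction of $B_\varepsilon$ that depends only on $N$. For these $h$,

$$
2|x\cdot h|-|h|^2\ge|h|(|x|-|h|)\ge\kappa\varepsilon|x|/8.
$$

Hence, with $c_0=c_0(N,\beta)>0$,

$$
\mathcal L_\varepsilon^-\varphi(x)\ge\sigma b\,\varphi(x)\big(c_0\sigma b|x|^2-\Lambda^2\big).
$$

If also $a|x|^2\ge1$, then $b|x|^2\ge1/2$. So (b) holds with $\sigma=\max\{200,\ 2(\Lambda^2+1)/c_0\}$. ∎

## 3. The contact map

In this section we assume $\varepsilon\le\varepsilon_0$ and

$$
u\ge1\ \text{ in }\mathbb R^N,\qquad u(x_0)\le2\ \text{ for some }x_0\in B_1,\qquad \mathcal L_\varepsilon^-u\le1\ \text{ in }B_7. \tag{2}
$$

**Proposition 2.** *There are universal constants $t_0,K,C_0,C_1>2$ with the following property. Let $t\ge t_0$. To each cube $Q$ with $y_Q\in B_2$ and $\inf_Qu\ge t$ one can assign a cube $Q^*$ so that:*

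*(i) $t/K\le\inf_{Q^*}u<t$;*

*(ii) $|y_{Q^*}-y_Q|\le C_1t^{-1/(2\sigma)}$;*

*(iii) the map $Q\mapsto Q^*$ is at most $C_0$-to-one.*

*Proof.* **Step 1: widen a bump until it touches.** Put $y=y_Q$. A bump of height $t$ centred at $y$ lies below $u$ at a point $x\ne y$ exactly when

$$
a\ge g(x):=\frac{(t/u(x))^{1/\sigma}-1}{|x-y|^2}.
$$

We therefore take $a=\sup_{x\ne y}g(x)$. We have $g(x)\le t^{1/\sigma}/|x-y|^2$ for all $x\neq y$, and $g\le0$ on $Q\setminus\{y\}$. So $a$ is finite. Since $0<|x_0-y|<3$, for large $t_0$ we have

$$
a\ge g(x_0)\ge\frac{(t/2)^{1/\sigma}-1}{9}>\frac{t^{1/\sigma}}{25}. \tag{3}
$$

The resulting bump satisfies $\varphi\le u$ everywhere, including at $y$.

Let $g(x_n)\to a$. By (3), for large $n$ we have $g(x_n)>t^{1/\sigma}/25$, which forces $|x_n-y|<5$ and $u(x_n)<t$. Moreover $u(x_n)=t(1+g(x_n)|x_n-y|^2)^{-\sigma}$, so $u(x_n)-\varphi(x_n)\to0$. We can thus fix a point $x$ with

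$$
|x-y|<5,\qquad u(x)<t,\qquad u(x)-\varphi(x)\le\varepsilon^2 .
$$

Define $Q^*$ to be the cube containing $x$.

**Step 2: the contact occurs at height comparable to $t$.** Since $x\in B_7$, superadditivity and (1), applied to $w=u-\varphi\ge0$, give

$$
\mathcal L_\varepsilon^-\varphi(x)+c\,\varepsilon^{-2}\operatorname{avg}_{Q^*}(u-\varphi)
\le\mathcal L_\varepsilon^-u(x)+\varepsilon^{-2}(u-\varphi)(x)\le2. \tag{4}
$$

As $u(x)<t$, the point $x$ is not in $Q$, so $|x-y|\ge\kappa\varepsilon$. Also $\varphi(x)\ge1-\varepsilon^2\ge3/4$. If $|x-y|\ge a^{-1/2}$, Lemma 1(b) would give $\mathcal L_\varepsilon^-\varphi(x)\ge3$, contradicting (4). Therefore

$$
\kappa\varepsilon\le|x-y|<a^{-1/2}.
$$

Every $z\in Q^*$ then satisfies $|z-y|\le|x-y|+\varepsilon\le(1+1/\kappa)a^{-1/2}$. Together with (3), this proves (ii). It also shows that

$$
1\le q\le C\quad\text{on }Q^*. \tag{5}
$$

So $u\ge\varphi\ge t/K$ on $Q^*$ for a universal $K$. Since $u(x)<t$, this proves (i). Finally, (4), Lemma 1(a) and $at\ge1/25$ give

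$$
\operatorname{avg}_{Q^*}(u-\varphi)\le Cat\varepsilon^2. \tag{6}
$$

**Step 3: bounded multiplicity.** Fix a cube $Q^*$ in the image. Among its finitely many preimages choose one, $Q'$, whose parameter $a'$ is smallest, and denote its data by $y',q',\varphi'$. Let $Q$ be any preimage, with data $a,y,q,\varphi$, and put $s=a'/a\in(0,1]$.

By (5) and the mean value theorem, on $Q^*$ we have

$$
t|q-q'|\le C|\varphi-\varphi'|\le C(u-\varphi)+C(u-\varphi').
$$

By (6), the polynomial

$$
P(z)=\frac{q(z)-q'(z)}{a}=|z-y|^2-s|z-y'|^2
$$

therefore satisfies $\operatorname{avg}_{Q^*}|P|\le C\varepsilon^2$.

Move the origin to the centre of $Q^*$. All norms on the space of polynomials of degree at most two are equivalent, so scaling gives $|P(0)|+\varepsilon|\nabla P(0)|\le C\operatorname{avg}_{Q^*}|P|$. Hence

$$
\big||y|^2-s|y'|^2\big|\le C\varepsilon^2,\qquad |y-sy'|\le C\varepsilon. \tag{7}
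$$

If $s\ge1/4$, then (7) and the identity

$$
s|y-y'|^2=|y-sy'|^2-(1-s)\big(|y|^2-s|y'|^2\big)
$$

give $|y-y'|\le C\varepsilon$. If $s<1/4$, then (7) gives

$$
|y|\le s|y'|+C\varepsilon\le\sqrt s\,|y|+C\varepsilon\le\tfrac12|y|+C\varepsilon,
$$

so $|y|\le C\varepsilon$.

Thus the centres of all preimages of $Q^*$ lie in two balls of radius $C\varepsilon$, centred at $y'$ and at $y_{Q^*}$. These balls contain at most a universal number of grid centres. This proves (iii). ∎

## 4. Proof of Theorem C

Take $A>\inf_{B_1}u+\rho$ and replace $u$ by $1+\max\{u,0\}/A$. The new function satisfies (2), because the operator in $B_7$ only involves values in $B_8$. It suffices to show that (2) implies

$$
|\{u\ge t\}\cap B_{3/2}|\le Ct^{-p}\qquad(t>0). \tag{8}
$$

The theorem then follows on letting $A$ decrease to $\inf_{B_1}u+\rho$.

Put $t_k=K^kt_0$ and $r_k=2-C_1\sum_{j=1}^kt_j^{-1/(2\sigma)}$ for $k\ge0$. The series is geometric, so after enlarging $t_0$ we have $r_k\ge7/4$ for all $k$. Consider the decreasing finite families

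$$
\mathcal F_k=\Big\{Q:\ |y_Q|<r_k,\ \ \inf_Qu\ge t_k\Big\}.
$$

For $k\ge1$, Proposition 2 with $t=t_k$ maps $\mathcal F_k$ into $\mathcal F_{k-1}\setminus\mathcal F_k$, at most $C_0$-to-one. Hence

$$
\#\mathcal F_k\le C_0\big(\#\mathcal F_{k-1}-\#\mathcal F_k\big).
$$

Equivalently, $\#\mathcal F_k\le\theta\,\#\mathcal F_{k-1}$ with $\theta=C_0/(C_0+1)\in(1/2,1)$. So the cubes of $\mathcal F_k$ have total volume at most $\theta^k|B_3|$.

Now let $Q\notin\mathcal F_k$ be a cube meeting $B_{3/2}$. Then $|y_Q|<7/4$, so $Q$ contains a point where $u<t_k$. Inequality (1) at that point gives $\operatorname{avg}_Qu\le Ct_k$. By Chebyshev's inequality, $|\{u\ge2^kt_k\}\cap Q|\le C2^{-k}|Q|$. Summing over both kinds of cubes,

$$
|\{u\ge(2K)^kt_0\}\cap B_{3/2}|\le C\theta^k+C2^{-k}\le C\theta^k\qquad(k\ge0).
$$

This gives (8) for $t\ge t_0$, with $p$ defined by $(2K)^{-p}=\theta$. For $t<t_0$, (8) is trivial. ∎

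## 5. Proofs of Theorems A and B

We use Theorem C in the following rescaled form.

**Corollary 3.** *There is a universal $\eta\in(0,1/2)$ with the following property. Let $r\ge2\Lambda\varepsilon$ and $t\ge0$. Suppose that $w\ge0$ and $\mathcal L_\varepsilon^-w\le\rho$ in $B_{8r}(x)$, and that $w\ge t/2$ on at least half of $B_r(x)$. Then*

$$
\inf_{B_r(x)}w\ge\eta t-r^2\rho .
$$

*Proof.* We may assume $t>0$. The function $\tilde w(z)=w(x+rz)$ satisfies $\mathcal L^-_{\varepsilon/r}\tilde w\le r^2\rho$ in $B_8$, and $\varepsilon/r\le\varepsilon_0$. Theorem C gives

$$
\tfrac12|B_1|\le C(t/2)^{-p}\Big(\inf_{B_r(x)}w+r^2\rho\Big)^p,
$$

which is the claim. ∎

**Proof of Theorem A.** By scaling we may take $R=1$. Fix $x,z\in B_{1/2}$ and put $\omega(r)=\operatorname{osc}_{B_r(x)}u+r^2\rho$.

Let $2\Lambda\varepsilon\le r\le1/16$, and let $m$ and $M$ be the infimum and supremum of $u$ on $B_{8r}(x)$. One of the functions $u-m$ and $M-u$ is at least $(M-m)/2$ on half of $B_r(x)$. Corollary 3 applies to that function and gives

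$$
\operatorname{osc}_{B_r(x)}u\le(1-\eta)(M-m)+r^2\rho .
$$

Hence $\omega(r)\le(1-\eta)\,\omega(8r)$. Define $\gamma$ by $8^{-\gamma}=1-\eta$. Iterating until the radius lies in $(1/16,1/2]$, we obtain

$$
\omega(r)\le(16r)^\gamma\Big(2\sup_{B_1}|u|+\rho\Big)\qquad\text{for }2\Lambda\varepsilon\le r\le\tfrac12 .
$$

Take $r=|x-z|+2\Lambda\varepsilon$. If $r\le1/2$, this bounds $|u(x)-u(z)|$ as required. If $r>1/2$, the bound $|u(x)-u(z)|\le2\sup_{B_1}|u|$ suffices. ∎

**Proof of Theorem B.** Dividing by any number larger than $\inf_{B_1}u+\rho$, we may assume $\inf_{B_1}u+\rho\le1$. It then suffices to prove

$$
\sup_{B_1}u\le C+2e^{-c/\varepsilon}\sup_{B_{3/2}}u. \tag{9}
$$

By Theorem C there is a universal $C_2$ such that the radius $r(t)=C_2t^{-p/N}+2\Lambda\varepsilon$ satisfies

$$
|\{u\ge t/2\}\cap B_{3/2}|\le\tfrac12|B_{r(t)}|\qquad(t>0). \tag{10}
$$

*Claim.* If $u(x)\ge t>2/\eta$ and $B_{8r(t)}(x)\subset B_{3/2}$, then $u>(1+\eta/2)t$ at some point of $B_{8r(t)}(x)$.

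Indeed, let $M\ge t$ be the supremum of $u$ on this ball. By (10), $M-u\ge t/2$ on at least half of $B_{r(t)}(x)$. Since $r(t)^2\rho\le1$, Corollary 3 gives $M-u(x)\ge\eta t-1>\eta t/2$. This proves the claim.

Fix a universal $T>2/\eta$ so large that

$$
8C_2\sum_{k\ge0}\big((1+\eta/2)^kT\big)^{-p/N}\le\tfrac14 .
$$

Let $z_0\in B_1$ satisfy $u(z_0)\ge T$. Put $T_k=(1+\eta/2)^ku(z_0)$ and $n=\lfloor1/(64\Lambda\varepsilon)\rfloor$. Then

$$
\sum_{k=0}^{n-1}8r(T_k)\le\tfrac14+16\Lambda\varepsilon n\le\tfrac12 .
$$

So the claim can be applied $n$ times without leaving $B_{3/2}$. It produces points $z_{k+1}\in B_{8r(T_k)}(z_k)$ with $u(z_{k+1})\ge T_{k+1}$ for $0\le k<n$. Therefore

$$
u(z_0)\le(1+\eta/2)^{-n}\sup_{B_{3/2}}u\le2e^{-c/\varepsilon}\sup_{B_{3/2}}u .
$$

At all other points of $B_1$ we have $u<T$. This proves (9). ∎

## 6. The exponential error is optimal

The following is a variant of [1, Example 5.1]. Suppose $\alpha>0$ and $\varepsilon\le\varepsilon_0$. Let $\mu>1$ solve $\alpha(\mu+\mu^{-1})=2$, and put $h_0=\varepsilon e_1/2$. Define $u(kh_0)=\mu^k$ for the integers $k$ with $|kh_0|<8$, and $u=0$ at all other points.

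Since $u=0$ almost everywhere, $\operatorname{avg}_{B_\varepsilon}\delta u(x,\cdot)=-2u(x)$. For each $x\in B_7$ it follows that

$$
\alpha\,\delta u(x,h)+\beta\operatorname{avg}_{B_\varepsilon}\delta u(x,\cdot)=0,
$$

where we take $h=h_0$ if $x\in\mathbb Zh_0$ and $h=0$ otherwise. So (P) holds in $B_7$ with $\rho=0$. On the other hand,

$$
\inf_{B_1}u=0,\qquad\sup_{B_1}u\ge1,\qquad\sup_{B_3}u\le\mu^{6/\varepsilon}.
$$

Thus the coefficient of the error term in Theorem B must be at least $\mu^{-6/\varepsilon}$, even if the supremum in that term is taken over $B_3$.
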